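\documentclass[letterpaper, 12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\II{\mathcal{I}}
\def\CC{\mathcal{C}}
\def\LL{\mathcal{L}}

\newtheorem*{MT1}{The Main Theorem (First Statement)}
\newtheorem*{MT}{The Main Theorem}
\newtheorem*{LT}{The Loop Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{cor}[Proposition]{Corollary}

\begin{document}

\title{Multimatchings and the Multidimensional Octahedron Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Speyer solved the octahedron recurrence on a three dimensional lattice in terms of perfect matchings. We give a formula in every dimension, including for every Pl\"ucker coordinate in every plabic cluster. The monomials are indexed by multimatchings of a planar graph, in which the number of edges at a vertex is determined by a count of sign changes. The coefficients are read off from an explicit determinant. In dimension at most four they equal one. In dimensions five and six they are powers of two, given by a rule about paths and loops. In higher dimensions our description of the coefficients can involve cancellation.
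\end{abstract}

\section{Historical Introduction}

Two lines of research meet in this paper. One extends the matching formula for the octahedron recurrence to other initial conditions and other lattices. The other studies configurations of several superimposed matchings. We review both before giving our own definitions.

\subsection{The Octahedron Recurrence}

The octahedron recurrence is
\begin{equation}\label{classical}
f(n,i,j)f(n-2,i,j)=f(n-1,i-1,j)f(n-1,i+1,j)+f(n-1,i,j-1)f(n-1,i,j+1).
\end{equation}
Speyer \cite{Sp} showed that, with initial values on any suitable stepped surface, $f(n,i,j)$ is a Laurent polynomial whose terms correspond to the perfect matchings of a planar graph. All its coefficients are $1$. A flat surface gives the Aztec diamonds.

This is the case $N=4$ of a recurrence on a lattice of dimension $N-1$, which is satisfied by the invariants of $N$ flags and by the Pl\"ucker coordinates of $G(k,N)$. Its values are cluster variables, so they are Laurent polynomials, and their coefficients are positive by \cite{LS}. These general results do not say which monomials occur. Henriques and Speyer \cite[\S 1.2]{HS} single out the search for combinatorial formulas as a major problem, solved at that time for $N=4$.

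Lai and Musiker \cite{LM1,LM2} gave matching formulas for the $dP_3$ quiver, a periodic instance of $N=6$, whenever a certain contour does not cross itself. They posed the remaining case as a problem and conjectured that it needs a mixture of dimers and double dimers. Kenyon and Pemantle \cite{KP} had used double dimers for the related hexahedron recurrence, and Jenne, Lai and Musiker \cite{JLM} have reported on a double dimer approach to $dP_3$. Recently, Berggren, Borodin and George \cite{BBG} introduced analogues of Aztec diamonds in periodic minimal graphs, and the preprint \cite{Tau} generalizes Speyer's theorem using their partition functions. We have seen only parts of \cite{Tau}. As far as we can tell it concerns ordinary matchings, and so overlaps the rank one case of our theorem.

\subsection{Twists and Higher Dimer Covers}

Marsh and Scott \cite{MSc} and Muller and Speyer \cite{MSp} express \emph{twisted} Pl\"ucker coordinates through matchings of a plabic graph. Banaian et al.\ \cite{B+} expand the twist of any function through higher dimer covers. Applied to the inverse twist of a Pl\"ucker coordinate, their formula uses $(k-1)$-fold covers, with coefficients given by a pairing of tensor invariants. When a lattice recurrence is embedded in a Grassmannian, $k$ grows with the size of the region. In our formula the multiplicities stay at most $N/2-1$, which is what makes the low dimensional cases explicit.

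We borrow several ideas. The covectors and linear relations in our proof come from the theory of the twist; see also \cite{AGPR}. The extremal matchings are those of \cite{MSp}. Kasteleyn matrices with a vector space of varying dimension at each vertex are due to Kenyon and Ovenhouse \cite{KO}. Our spaces were suggested by the extension groups computed in \cite{BB}. The connectivity condition in rank two is a relative of the tripartite pairings of \cite{KW} and of the mixed dimers of \cite{MW}.

\section{Introduction and Terminology}

\subsection{The Recurrence}

Fix $N\ge4$ and an integer $k$. Indices are taken modulo $N$, and $[\alpha,\beta]$, $(\alpha,\beta]$ and so on denote cyclic intervals. Let $\LL=\{a\in\ZZ^N:\sum a_i=k\}$. The \emph{multidimensional octahedron recurrence} on $\LL$ is
\begin{multline}\label{rec}
f(A+e_\alpha+e_\gamma)f(A+e_\beta+e_\delta)\\
=f(A+e_\alpha+e_\beta)f(A+e_\gamma+e_\delta)+f(A+e_\beta+e_\gamma)f(A+e_\delta+e_\alpha),
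\end{multline}
where $\alpha,\beta,\gamma,\delta$ are distinct and cyclically ordered.

We count the sign changes of a vector cyclically, skipping zeros. Points $J,J'\in\LL$ are \emph{separated} if $J-J'$ has at most two sign changes. Let $\II\subset\LL$ be a set of pairwise separated points, or a \emph{separated set} for short. If $\II$ contains at least three points of the form $K+e_i$, their convex hull is a \emph{white tile}. If it contains at least three of the form $L-e_i$, their convex hull is a \emph{black tile}. The indices $i$ which occur are the \emph{directions} of the tile.

Let $\pi\colon\RR^N\to\RR^2$ be a linear map sending $e_1,\dots,e_N$ to the vertices of a convex $N$-gon, in counterclockwise order. A separated set $\II$ is an \emph{initial set} in either of two cases.
\begin{enumerate}
\item[(P)] The tiles project to a locally finite edge-to-edge tiling of the plane, whose vertices are the projections of the points of $\II$.
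\item[(G)] We have $2\le k\le N-2$, and $\II$ is a maximal separated set of $0/1$ vectors.
\end{enumerate}
In case (G) we identify $0/1$ vectors with subsets. These initial sets are the plabic clusters of $G(k,N)$. Their tiles fill a polygon whose boundary vertices are the intervals $[i,i+k-1]$.

Put $f(J)=x_J$ for $J\in\II$, where the $x_J$ are indeterminates. If a set contains $A+e_\alpha+e_\gamma$ and the four points on the right of (\ref{rec}), a \emph{flip} replaces $A+e_\alpha+e_\gamma$ by $A+e_\beta+e_\delta$ and computes the new value from (\ref{rec}). A point $a$ is \emph{reachable} if it appears after finitely many flips from $\II$. In case (G) every $k$-subset is reachable.

A \emph{multimatching} of a graph with prescribed vertex ranks $r(v)$ is a function $W$ from the edges to $\ZZ_{\ge0}$ with $\sum_{e\ni v}W(e)=r(v)$ for all $v$.

\begin{MT1}
Let $a$ be reachable from an initial set. There is a finite planar bipartite graph $G_a$, with ranks $1\le r(v)\le N/2-1$, such that
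$$f(a)=\sum_W\mu(W)\,m(W),$$
summed over the multimatchings of $G_a$. The $m(W)$ are distinct Laurent monomials, and $\mu(W)$ is the absolute value of a coefficient of an explicit determinant. If $N\le5$, the $W$ are perfect matchings and $\mu(W)=1$. If $N\le7$, then $\mu(W)$ is $0$ or a power of $2$, according to a rule about the paths and loops of $W$.
\end{MT1}

\subsection{Results We Will Use}\label{facts}

Let $\II$ be as in case (G), and let $\Delta_J$ denote the maximal minors of a generic $k\times N$ matrix. They satisfy (\ref{rec}).
\begin{enumerate}
\item[(F1)] For every choice of $\pi$, the tiles project to an edge-to-edge tiling, with vertex set $\pi(\II)$, of the polygon with vertices $\pi([i,i+k-1])$. A flip of $\II$ is again a maximal separated set, and any two such sets are connected by flips \cite{OPS}.
\item[(F2)] The $\Delta_J$, $J\in\II$, are algebraically independent and form a cluster, with the intervals frozen. Its quiver consists of the edges of the tiling, directed with white on the left. Every other Pl\"ucker coordinate is a cluster variable \cite{Sc,OPS}. The extended exchange matrix has linearly independent columns. (This is preserved by mutation \cite[Lemma 3.2]{BFZ}, and the matrix of the usual grid-shaped cluster has a triangular maximal minor.)
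\item[(F3)] In a skew-symmetric cluster algebra, every cluster variable is a Laurent polynomial with nonnegative coefficients in every cluster \cite{LS}.
\end{enumerate}
We use (F3) to fix signs, and do not reprove it.

\subsection{Plan of the Paper}

Section \ref{method} constructs $G_a$, $m(W)$ and $\mu(W)$. Section \ref{examples} evaluates $\mu$ in ranks one and two. The Main Theorem is proved in Section \ref{proof}. Section \ref{final} shows that large coefficients really occur, and states what is left open.

\section{The Method of Blocks}\label{method}

Fix $\II$ and $a$. Our running example is in case (G), with $N=6$, $k=3$, $a=135$ and
$$\II=\{123,234,345,456,156,126\}\cup\{246,124,346,256\}.$$

\subsection{The Graph $G_a$}

Each edge of a tile belongs to two cyclically consecutive directions $\alpha,\beta$, and has endpoints $K+e_\alpha$ and $K+e_\beta$ for some $K$. We direct it from the first to the second and call $[\alpha,\beta]$ its \emph{arc}. This puts white tiles on the left and black tiles on the right. An interior edge lies on one tile of each color, and has the same arc in both.

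A \emph{cell} is a tile or an edge. The \emph{sign} of a cell $c$ at position $i$ is
$$
\begin{cases}
+&\text{if $a_i>J_i$ for some vertex $J$ of $c$,}\\
-&\text{if $a_i<J_i$ for some vertex $J$ of $c$,}\\
0&\text{otherwise.}
\end{cases}
$$
The first two cases exclude each other, since $J_i$ varies by at most $1$ on $c$. Both occur at some position, since $c$ has a vertex other than $a$. After deleting zeros, the positions fall into maximal cyclic runs of equal sign, which we call \emph{blocks}. The \emph{rank} $r(c)$ is one less than the number of positive blocks. Thus $0\le r(c)\le N/2-1$.

The vertices of $G_a$ are the tiles of positive rank. Its edges are the edges of positive rank, each joining the two tiles on which it lies.

In the running example, the six tiles around $246$ have signs $(+,-,+,-,+,-)$ and rank $2$. The white tile $\{123,124,126\}$ has signs $(0,-,+,-,+,-)$ and rank $1$. The graph $G_a$ is a hexagon around $246$, with squares around $124$, $346$ and $256$ attached to alternate sides. The six outer vertices have rank $1$.

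\subsection{The Monomial of a Multimatching}

For any edge $e$ of the tiling, with arc $[\alpha,\beta]$, read the signs of $e$ from $\alpha$ to $\beta$, skipping zeros. Let $u(e)$ be the number of changes from $-$ to $+$. Extend a multimatching $W$ by zero outside $G_a$, and put
\begin{equation}\label{exponent}
m(W)=\prod_{J\in\II}x_J^{\epsilon(J)},\qquad
\epsilon(J)=1+\sum_{e\ni J}\Bigl(u(e)-W(e)-\tfrac12\Bigr).
\end{equation}
At a boundary vertex $J=[i,i+k-1]$ in case (G), replace the initial $1$ by $a_{i+k-1}$ and sum only over edges lying on a black tile.

\subsection{The Coefficient of a Multimatching}

For a cell $c$, let $V_c$ be the lattice of integer combinations of its positive blocks with coefficient sum zero. It has rank $r(c)$. Let $e$ lie on a white tile $w$ and a black tile $b$. By Proposition \ref{signs} below, each positive block of $w$ is contained in a positive block of $b$. This gives a map $\phi_e\colon V_w\to V_b$. With one variable $t_e$ for each edge, set
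$$\Phi=\sum_e t_e\phi_e\colon\ \bigoplus_{w\text{ white}}V_w\longrightarrow\bigoplus_{b\text{ black}}V_b .$$
We write $\Phi$ as a matrix in any integral bases of the $V_v$, and define
$$\mu(W)=\Bigl|\,\text{the coefficient of }\prod_e t_e^{W(e)}\text{ in }\det\Phi\,\Bigr|.$$

\subsection{The Main Theorem}

\begin{MT}
Let $\II$ be an initial set and let $a$ be reachable. Then $G_a$ is finite, $\Phi$ is square, and the products $m(W)$ are finite and pairwise distinct. Moreover,
$$f(a)=\sum_W\mu(W)\,m(W),$$
summed over the multimatchings of $G_a$.
\end{MT}

\subsection{Some Basic Facts}

\begin{Proposition}\label{signs}
Let $e$ have arc $[\alpha,\beta]$ and lie on the white tile $w$ and the black tile $b$.
\begin{enumerate}
\item The positive positions of $e$ are those of $w$, and are positive for $b$. The negative positions of $e$ are those of $b$, and are negative for $w$.
\item The signs of $w$, $e$ and $b$ agree on $[\alpha,\beta]$, and are nonzero at $\alpha$ and $\beta$.
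\item The map $\phi_e$ is a surjection $V_w\to V_e$ followed by a split injection $V_e\to V_b$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write the vertices of $w$ as $K+e_i$ and those of $b$ as $L-e_i$. The coordinatewise minimum over the vertices is $K$ for both $w$ and $e$. The maximum is $L$ for both $b$ and $e$. As $e$ lies in both tiles, (1) follows.

A position strictly inside the arc is not a direction of either tile, so that coordinate is constant on $w\cup b$. The coordinates $\alpha$ and $\beta$ each take the same two values on all three cells. This proves (2).

By (1), the positive blocks of $w$ map onto those of $e$, which map injectively to those of $b$. This proves (3).
\end{proof}

Call $J\in\II$ \emph{closed} if it is not separated from $a$. In case (G) the boundary vertices are never closed.

\begin{Proposition}\label{closed}
A cell has positive rank if and only if it has a closed vertex.
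\end{Proposition}

\begin{proof}
The signs of a cell extend those of $a-J$ for each vertex $J$, which gives one implication. For the other, negation exchanges the colors, so we may take the vertices to be $K+e_i$, with at least two directions $i$. Put $D=a-K$, so that $\sum D_i=1$. The sign at $i$ is $+$ when $D_i>0$. It is $-$ when $D_i<0$, or when $D_i=0$ and $i$ is a direction.

Suppose $p,q,p',q'$ are cyclically ordered with signs $+,-,+,-$. Then $D$ has two positive entries, and hence a negative one. So we can choose these positions with $D_q<0$. If $D_{q'}=0$, then $K+e_{q'}$ is a closed vertex.

If $D_{q'}<0$, the positive entries of $D$ add up to at least $3$, and each of $(q,q')$ and $(q',q)$ contains one. There is therefore at most one $i$ for which $D-e_i$ has no positive entry in one of these intervals. Any other direction gives a closed vertex.
\end{proof}

\section{Examples}\label{examples}

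\subsection{Rank One}

If all ranks are at most $1$, a multimatching is a perfect matching of $G_a$. Each $\phi_e$ on $G_a$ is $\pm1$ by Proposition \ref{signs}, so $\mu(W)=1$. This covers every initial set with $N\le5$.

For $N=4$ and $k=0$, the coordinates $(n,i,j)=(a_1+a_3,\,a_1+a_4,\,a_1+a_2)$ turn (\ref{rec}) into (\ref{classical}). Two points are separated exactly when $|n-n'|\le|i-i'|+|j-j'|$, so the graph of a height function of \cite{Sp} is an initial set. A cross is dual to a square tile, and a wrench to two triangles. By Proposition \ref{closed}, $G_a$ is Speyer's graph, and we recover his formula with the edge variables set to $1$.

\subsection{Rank Two}

Suppose all ranks are at most $2$. By Proposition \ref{signs}, $\mu(W)=0$ unless $W(e)\le r(e)$ for every $e$, so assume this.

A tile of rank $2$ has six blocks in cyclic order. Call a pair of opposite blocks an \emph{axis}; there are three. An edge of rank $2$ identifies the blocks of its two tiles, preserving their cyclic order. If an edge of rank $1$ lies on a tile of rank $2$, then its signs vanish on exactly one block of the tile. This block is negative for a white tile and positive for a black one. We say that the edge \emph{marks} the axis through that block.

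Take the tiles of rank $2$ that are not covered by a doubled edge of $W$, and join them by the edges of $W$ of rank $2$. The components are cycles, called \emph{loops}, and paths, called \emph{strings}. A string may be a single tile. At each of its two ends, a string meets an edge of $W$ of rank $1$, which marks an axis. Call $W$ \emph{proper} if the two ends of every string mark different axes. Call a loop \emph{untwisted} if going around it returns each block to itself. For $N=6$ every loop is untwisted, as the blocks are single positions.

\begin{LT}
If all ranks are at most $2$, then
$$f(a)=\sum_{W\text{ proper}}2^{\#\{\text{untwisted loops of }W\}}\,m(W).$$
\end{LT}

\begin{proof}
We compute $\mu(W)$. Set $t_e=0$ for edges not in $W$. For an edge of $W$ of rank $1$, write $\phi_e=\nu\otimes\lambda$, with $\nu\in V_b$ and $\lambda\in V_w^*$ primitive. Up to sign, taking the coefficient of $t_e$ amounts to deleting $t_e\phi_e$ and bordering the matrix by the row $\lambda$ and the column $\nu$. Do this for all such edges. The matrix becomes block diagonal, with one block for each tile of rank $1$, doubled edge, string and loop. The first two kinds contribute $\pm1$.

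Along a string, identify all the lattices with the root lattice $A_2$. Each end determines a line, namely $\ker\lambda$ at a white end and $\ZZ\nu$ at a black end. In both cases the line is spanned by the difference of the two positive blocks off the marked axis. So the three axes correspond to the three root lines.

Expanding along an end row $\lambda$ replaces $V_w$ by $\ker\lambda$. Expanding along an end column $\nu$ replaces $V_b$ by $V_b/\ZZ\nu$. Either step shortens the string by one tile and keeps the same line at the new end. When one tile remains, we are left with the determinant of two roots, one from each line. It is $\pm1$ if the axes differ and $0$ otherwise.

The block of a loop has determinant $\pm\det(\tau\,\mathrm{Id}\pm\tau'\rho)$. Here $\tau$ and $\tau'$ are the products of the $t_e$ over the two perfect matchings of the loop, and $\rho$ is the rotation of the three positive blocks obtained by going around it. The coefficient of $\tau\tau'$ is $\pm\operatorname{tr}\rho$. On $A_2$ this trace is $2$ for the identity and $-1$ for the other rotations.
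\end{proof}

\begin{cor}
The Loop Theorem applies to every initial set with $N\le7$. In case (G), for any $N$, it applies whenever $a$ is a union of at most three cyclic intervals. In particular, it applies to every Pl\"ucker coordinate of $G(3,N)$ in every plabic cluster.
\end{cor}

\begin{proof}
The first claim follows from $r\le N/2-1$. In case (G), positive positions lie in $a$ and negative ones lie outside it, so each interval of $a$ meets at most one positive block.
\end{proof}

In the running example there are $17$ multimatchings, and $13$ are proper. Just one has a loop. It uses each edge of the hexagon once and the outer edge of each square, and it contributes $2\,x_{234}x_{456}x_{126}/x_{246}^2$. So $f(135)=14$ when all the $x_J$ are $1$. As a check, (\ref{rec}) gives $f(146)=f(245)=2$, then $f(134)=3$ and $f(136)=f(145)=5$, and finally $f(135)=(3+25)/2$.

\section{Proof of the Main Theorem}\label{proof}

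We first treat case (G), writing $I$ for the subset $a$. Let $v_1,\dots,v_N$ be the columns of a generic matrix. By (F1) and (F2) we may take $x_J=\Delta_J$, and then $f(a)=\Delta_I$.

To each boundary edge lying on a black tile, attach a white two-sided tile from the outside. Give it the signs of that edge, so that it has rank $0$. Proposition \ref{signs} still holds. Now, for each $l$, there is a white tile $w_l$ with $K=[l-k+1,l-1]$ which carries a boundary edge with arc $[l-k,l]$. On this arc the signs of $w_l$ satisfy:
\begin{quote}
$(*)$\quad At an interior position the sign is $0$ if the position lies in $I$, and $-$ otherwise. At either end it is $+$ if the position lies in $I$, and $-$ otherwise.
\end{quote}
Let $G$ be the bipartite graph whose vertices are all the tiles and whose edges are the edges lying on black tiles.

\subsection{The Extremal Matchings}

Let $M_j$ be the set of edges of $G$ whose arc $[\alpha,\beta]$ satisfies $j\in(\alpha,\beta]$. The intervals $(\alpha,\beta]$ around a tile partition $\ZZ/N$. Hence $M_j$ is a matching which covers every tile except $w_j,\dots,w_{j+k-1}$.

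\begin{Proposition}\label{extremal}
No cycle of $G$ alternates with respect to $M_j$. An interior vertex of the tiling with $2d$ edges lies on $d-1$ edges of $M_j$. The boundary vertex $[j,j+k-1]$ lies on exactly half as many edges of $M_j$ as of $G$.
\end{Proposition}

\begin{proof}
Use (F1) with $\pi(e_{j+s})=(s,s^2)$ for $0\le s<N$. Then the edges of $M_j$ point to the left, and all other edges of $G$ point to the right.

An alternating cycle encloses a nonempty set $Y$ of interior vertices. The edges of the tiling that it crosses point alternately into and out of $Y$. So either all of them have their outer end to the right of their inner end, or all have it to the left. In the first case a leftmost vertex of $Y$ has no neighbor to its left, which is impossible for an interior vertex of a tiling by convex polygons. The second case is symmetric.

Around an interior vertex the edges point alternately in and out. Of the $2d$ corners, two contain a vertical ray. Each of the others has exactly one of its two edges in $M_j$. A corner containing a vertical ray has both or neither, and both is impossible because $M_j$ is a matching. This gives $(2d-2)/2$ edges.

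Finally, $[j,j+k-1]$ is the leftmost vertex, so its edges in $M_j$ are the incoming ones. Each black tile at this vertex has one incoming and one outgoing edge there.
\end{proof}

\subsection{A Linear Relation at Each Black Tile}

For a white tile $w$ with vertices $K+e_i$, define the covector $\varphi_w(v)=\det\bigl((v_i)_{i\in K},v\bigr)$.

\begin{Proposition}\label{relation}
There are signs $\kappa_e$ such that, with $t_e=\kappa_e/(x_Jx_{J'})$ for the edge $e$ with endpoints $J,J'$, every black tile $b$ satisfies
$$\sum_{e=wb}t_e\varphi_w=0 .$$
\end{Proposition}

\begin{proof}
Let $b$ have vertices $L-e_i$, and take the $k+2$ vectors $v_i$ ($i\in L$) and $v$, with $v$ generic. Up to fixed signs, their maximal minors are the complementary minors of a $2\times(k+2)$ matrix with columns $y_i$ and $y$. For the edge with arc $[\alpha,\beta]$ we get
$$\frac{\varphi_w(v)}{x_Jx_{J'}}=\pm\frac{\det(y_\alpha,y_\beta)}{\det(y_\alpha,y)\det(y_\beta,y)}.$$
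Choose unimodular coordinates with $y=(0,1)$, and let $z_i$ be the slope of $y_i$. The last fraction is $z_\beta-z_\alpha$, and these differences sum to zero around $b$.
\end{proof}

We use these values of $t_e$ from now on, and write $t(M)=\prod_{e\in M}t_e$.

\subsection{The Determinant}

\begin{Proposition}\label{det}
The matrix $\Phi$ is square, and
\begin{equation}\label{key}
\Delta_I=\pm\det\Phi\cdot t(M_1)\prod_{e\in G}t_e^{-u(e)}\cdot
\frac{\prod_{j\in I}x_{[j-k+1,j]}}{\prod_{l=1}^{k-1}x_{[l-k+1,l]}}.
\end{equation}
\end{Proposition}

\begin{proof}
A \emph{system} $X$ consists of a lattice $X_v$ for each tile and a map $X_w\to X_b$ for each edge of $G$. It determines a matrix $\Phi_X$, just as $V$ determines $\Phi$. A set $U$ of tiles gives the system which is $\ZZ$ on $U$ and $0$ elsewhere, with identity maps inside $U$. Write $M\cap U$ for the edges of $M$ inside $U$. If $M_j\cap U$ is a perfect matching of $U$, then it is the only one, by Proposition \ref{extremal}. In that case
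\begin{equation}\label{unique}
\det\Phi_U=\pm t(M_j\cap U).
\end{equation}

Let $P_v$ be the free lattice on the positive positions of $v$, with the inclusions $P_w\subset P_b$ as maps. Let $R_v$ be the kernel of the map sending each position to its block. Then $P$ is filtered by subsystems with successive quotients $R$, $V$ and the constant system $\ZZ$. The map onto the last is the sum of coordinates.

Add $k$ rows to $\Phi_P$ and to $\Phi_\ZZ$, recording the sum of coordinates at $w_1,\dots,w_k$. Call the results $\widehat\Phi_P$ and $\widehat\Phi_\ZZ$. In adapted integral bases, $\widehat\Phi_P$ is block triangular with diagonal blocks $\Phi_R$, $\Phi$ and $\widehat\Phi_\ZZ$. Expanding along the new rows and using (\ref{unique}) gives $\det\widehat\Phi_\ZZ=\pm t(M_1)$. We will see that $\widehat\Phi_P$ and $\Phi_R$ are square. It follows that $\Phi$ is square and
\begin{equation}\label{factor}
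\det\widehat\Phi_P=\pm\det\Phi_R\cdot\det\Phi\cdot t(M_1).
\end{equation}

\textbf{Step 1: The system $P$.} For $j\in I$, let $U_j$ be the set of tiles with sign $+$ at $j$. A white tile lies in $U_j$ exactly when $j\notin K$. The system $P$ is the direct sum of the systems $U_j$. By Proposition \ref{signs}(2), an edge of $M_j$ has both or neither of its tiles in $U_j$. Among $w_j,\dots,w_{j+k-1}$, only $w_j$ lies in $U_j$. So $M_j\cap U_j$ is a perfect matching of $U_j\setminus\{w_j\}$, and $\widehat\Phi_P$ is square.

The vector $\psi_j=(\varphi_w(v_j))_w$ is supported on $U_j$, and it lies in the kernel of $\Phi_{U_j}$ by Proposition \ref{relation}. Its entry at $w_j$ is $\pm x_{[j-k+1,j]}$. In the $j$th summand, replace the basis vector at $w_j$ by $\psi_j/\psi_j(w_j)$. This change of basis has determinant $1$, and the new columns are supported in the $k$ added rows. Therefore
$$\det\widehat\Phi_P=\pm\det\bigl(\varphi_{w_l}(v_j)\bigr)_{1\le l\le k,\ j\in I}\ \prod_{j\in I}\frac{t(M_j\cap U_j)}{x_{[j-k+1,j]}}.$$
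The first factor is $\Delta_I$ times a quantity independent of $I$. For $I=[1,k]$ its matrix is triangular, with diagonal entries $\pm x_{[l-k+1,l]}$. So in general
\begin{equation}\label{detP}
\det\widehat\Phi_P=\pm\Delta_I\prod_{l=1}^{k-1}x_{[l-k+1,l]}\ \prod_{j\in I}\frac{t(M_j\cap U_j)}{x_{[j-k+1,j]}}.
\end{equation}

\textbf{Step 2: The system $R$.} Read the signs in the linear order $1,\dots,N$, skipping zeros, and call the maximal runs of $+$ \emph{linear blocks}. Let $U_j'\subset U_j$ consist of the tiles for which $j$ does not begin its linear block. Let $U^*$ consist of the tiles whose first and last nonzero signs are both $+$.

Let $R'_v\subset R_v$ be the kernel of the map sending each position to its linear block. This is a subsystem, by Proposition \ref{signs}(1). Filtering $R'$ by the largest position used gives the systems $U_j'$ as successive quotients. The quotient $R/R'$ is the system $U^*$, generated by the first linear block minus the last.

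We claim that $M_j\cap U'_j$ is a perfect matching of $U_j'$. Let $e\in M_j$ have arc $[\alpha,\beta]$. The sign at $\alpha$ is nonzero, so the nearest nonzero position cyclically before $j$ lies in the arc. Thus membership in $U'_j$ depends only on the signs on the arc, and is the same for both tiles of $e$. It remains to exclude $w_j$. By $(*)$, the nearest nonzero sign of $w_j$ before $j$ could be $+$ only if $I$ contained all $k+1$ elements of $[j-k,j]$. This proves the claim.

Likewise $M_1\cap U^*$ is a perfect matching of $U^*$. The arc of an edge of $M_1$ contains the first and last nonzero positions, so both or neither of its tiles lie in $U^*$. By $(*)$, having $w_l\in U^*$ with $1\le l\le k$ would force $[l-k,l]\subset I$.

So $\Phi_R$ is square, and (\ref{unique}) gives
\begin{equation}\label{detR}
\det\Phi_R=\pm t(M_1\cap U^*)\prod_{j\in I}t(M_j\cap U'_j).
\end{equation}

\textbf{Step 3: Comparison.} Let $e$ have arc $[\alpha,\beta]$. The exponent of $t_e$ in $\prod_j t(M_j\cap U_j)/t(M_j\cap U_j')$ is the number of $j\in(\alpha,\beta]$ that begin a linear block. Of these, $u(e)$ are cyclically preceded by a negative sign. There is one more exactly when $e\in M_1\cap U^*$, namely the first nonzero position. Hence
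$$\prod_{j\in I}t(M_j\cap U_j)=\pm\det\Phi_R\prod_e t_e^{u(e)}.$$
Combining this with (\ref{factor}) and (\ref{detP}) gives (\ref{key}).
\end{proof}

\subsection{Reading Off the Laurent Polynomial}

Each term of $\det\Phi$ uses $r(v)$ rows or columns at the tile $v$. So $\det\Phi=\sum_W\pm\mu(W)\prod_e t_e^{W(e)}$, summed over multimatchings.

Consider the monomial multiplying $\det\Phi$ in (\ref{key}). At an interior vertex $J$ with $2d$ edges, its exponent is $\sum_{e\ni J}u(e)-(d-1)$, by Proposition \ref{extremal}. At $J=[1,k]$, the same proposition gives $a_k+\sum_{e\ni J}(u(e)-\frac12)$. The monomial equals $\pm\Delta_I/\det\Phi$, so it does not depend on which index we called $1$. The corresponding formula therefore holds at every boundary vertex. Comparing with (\ref{exponent}), we obtain
$$\Delta_I=\sum_W\pm\mu(W)\,m(W).$$

Suppose $m(W)=m(W')$. The function $W-W'$ sums to zero around every tile and vanishes on the boundary. So there is a function $h$ on $\II$, zero on the boundary, with $(W-W')(e)=h(\text{head of }e)-h(\text{tail of }e)$. Equality of the exponents of $x_J$ says that
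$$\sum_{J\to J'}h(J')=\sum_{J'\to J}h(J')\qquad\text{for all }J\in\II .$$
That is, the extended exchange matrix annihilates $h$. By (F2), $h=0$ and $W=W'$.

The monomials are thus distinct, and (F3) shows that every nonzero term has sign $+$. This proves the Main Theorem in case (G).

\subsection{Tilings of the Plane}\label{plane}

Now let $\II$ be as in case (P), and fix a sequence of flips ending in a set containing $a$. Let $F_0$ be the finite set of points of $\II$ that are involved in these flips or equal to $a$. Let $F_1\subset\II$ be any finite set containing $F_0$. Let $F$ consist of the vertices of all tiles meeting $F_1$, and of all tiles sharing an edge with those.

Choose $n$ larger than the absolute value of every coordinate occurring in $F$ or in the flips. Order $\{1,\dots,N\}\times\{-n+1,\dots,n\}$ lexicographically, and put
$$S(J)=\{(i,s):s\le J_i\}.$$
The signs of $S(J)-S(J')$ are those of $J-J'$, up to repetitions and zeros. So $S(F)$ is separated, and it extends to an initial set $\CC$ of type (G).

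The map $S$ takes octahedra to octahedra, so our flips can be performed on $\CC$. Hence $f(a)=\Delta_{S(a)}$, with $x_J=\Delta_{S(J)}$. Every member of $\CC$ outside $S(F_0)$ survives the flips, and is therefore separated from $S(a)$ by (F1). Since $F_1$ was arbitrary, all closed points of $\II$ lie in $F_0$. Thus $G_a$ is finite.

Next, $S$ takes each tile meeting $F_1$ onto a tile of $\CC$. Consider a white tile; the black case is symmetric. Its image lies in a white tile of $\CC$. An extra direction $\gamma$ of that tile would lie inside the arc $[\alpha,\beta]$ of an edge of the image. The black tile across this edge has a direction $\delta$ outside $[\alpha,\beta]$. The vertices belonging to $\gamma$ and $\delta$ would differ by $e_\gamma+e_\delta-e_\alpha-e_\beta$, which has four sign changes. This is impossible.

So the tiles around each $J\in F_1$ map to the full cycle of tiles around $S(J)$. The blocks, the maps $\phi_e$ and the numbers $u(e)$ are unchanged by $S$. Therefore $G_a$, $\Phi$ and the exponents $\epsilon(J)$ for $J\in F_1$ are the same in $\II$ and in $\CC$.

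The exponent of a variable not on an edge of $G_a$ is independent of $W$. If the variable is also outside $F_0$, this exponent is zero, because $f(a)$ does not involve it. Letting $F_1$ grow, we see that the products $m(W)$ are finite and agree with those computed in $\CC$. The theorem now follows from case (G). \qed

\section{Some Final Observations}\label{final}

\subsection{Initial Conditions in a Simplex}

In the setting of \cite{HS}, all points have nonnegative coordinates, and the tiles of a separated set fill the polygon with vertices $\pi(ke_i)$. The boundary vertices are separated from every $a$. Each boundary edge has an arc $[i,i+1]$ and lies on a white tile with $K_i+K_{i+1}=k-1$.

The argument of Section \ref{plane} applies, except that such a tile may gain directions $(i,s)$ in $\CC$. These can only add negative signs after the existing signs in the $i$th group. If the sign at $i$ is $+$, then the sign at $i+1$ is $-$, because $a_i+a_{i+1}\le k$. So the block structure does not change. The Main Theorem and the Loop Theorem therefore hold in this setting, up to an overall monomial in the boundary variables, which can be read off in $\CC$.

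\subsection{Large Coefficients Occur}

The next result shows that the ranks are not an artifact of our construction. In particular, Speyer's conclusion that all coefficients are $1$ fails as soon as six sign changes appear.

\begin{Proposition}
Suppose $a-J$ has $2r+2$ sign changes for some $J\in\II$, with $r\ge1$. Then $x_J$ occurs in $f(a)$ with an exponent at most $-r$, and some coefficient of $f(a)$ is at least $\binom{r}{\lfloor r/2\rfloor}$.
\end{Proposition}

\begin{proof}
By Section \ref{plane} we may work in case (G). Take the matrix whose columns in $J$ form the identity, and whose entry in row $p\in J$ and column $q\notin J$ is $z^{-1}\operatorname{sgn}(q-p)+y_{pq}$, with the $y_{pq}$ generic. The order of the pole of $\Delta_{J'}$ at $z=0$ is the rank of $(\operatorname{sgn}(q-p))$ on the rows $J\setminus J'$ and columns $J'\setminus J$.

Rows in the same block of $J'-J$ agree up to sign, and so do columns. Keeping one from each block leaves a square matrix in which the differences of consecutive rows are $\pm2$ times distinct unit vectors, and this matrix is nonsingular. So the rank is half the number of sign changes of $J'-J$.

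Now multiply one row by $z$. Then $x_J$ vanishes to order $1$, every other initial variable has order $0$, and $f(a)$ has a pole of order $r$. So some exponent $-d\le-r$ of $x_J$ occurs.

Let $x_Jx'=B$ be the exchange relation at $J$, where $B$ is a binomial. By (F3), $f(a)=\sum_dQ_d\,(x')^d$, where the $Q_d$ are Laurent polynomials in the other variables with nonnegative integer coefficients. The terms of $f(a)$ containing $x_J^{-d}$ are $Q_dB^dx_J^{-d}$. One of their coefficients is at least $\binom{d}{\lfloor d/2\rfloor}$.
\end{proof}

\subsection{Rank Three and Beyond}

The best possible statement would be a cancellation-free rule for $\mu(W)$ in every rank. We have not obtained one. Once ranks exceed $2$, which can happen for $N\ge8$, the Main Theorem still gives each coefficient exactly, but as a signed count.

There is a positive rule for part of this count. The number $\mu(W)$ is a product over the connected components of $W$. Suppose all tiles and edges of a component have the same rank $r$, and their blocks can be identified consistently. Then $\Phi$ restricts to $r$ copies of a scalar matrix. By Kasteleyn's theorem, the factor is the number of ways to write the component as an ordered sum of $r$ perfect matchings. What is missing is a rule, extending the condition on strings, for components of varying rank that reach rank $3$ or more.

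\end{document}
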